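\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm2}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\deff}{def}
\DeclareMathOperator{\rk}{rk}

\title[Equidimensionality by semicontinuity]{Equidimensionality of affine Deligne-Lusztig varieties by semicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

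\begin{document}

\begin{abstract}
We give a short proof of Takaya's theorem that affine Deligne-Lusztig varieties at hyperspecial level in mixed characteristic are equidimensional.
Earlier proofs construct a local foliation of a Newton stratum.
We replace it with Chevalley's semicontinuity theorem and a dimension count in the loop group, so that no deformation space and no formal geometry is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Affine Deligne-Lusztig varieties, defined by Rapoport \cite{Rap05}, are group-theoretic models for the reduced special fibers of moduli spaces of $p$-divisible groups.
We consider them at hyperspecial level in mixed characteristic.
Thus $F$ is a finite extension of $\mathbb{Q}_p$ with ring of integers $O$ and uniformizer $\pi$, and $\cG$ is a connected reductive group over $O$ with generic fiber $G$.
Write $L$ for the completed maximal unramified extension of $F$, and $O_L$, $\kb$, $\sigma$ for its ring of integers, residue field and Frobenius.
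An element $b\in G(L)$ and a dominant cocharacter $\mu$ determine a perfect subscheme $X_\mu(b)$ of the Witt vector affine Grassmannian \cite{Zhu17,BS17}, with
\[
X_\mu(b)(\kb)=\bigl\{g\in G(L)/\cG(O_L) \bigm| g^{-1}b\sigma(g)\in \cG(O_L)\pi^\mu\cG(O_L)\bigr\}.
\]
Its closed variant is $X_{\leq\mu}(b)=\bigcup_{\mu'\leq\mu}X_{\mu'}(b)$.

The dimension of these varieties was computed in \cite{GHKR06,Vie06,Ham15a,Zhu17}, and the components of top dimension were classified in \cite{ZZ20,Nie22}.
Rapoport expected that there are no other components \cite[Conjecture 5.10]{Rap05}.
In equal characteristic this is a theorem of Hartl and Viehmann \cite{HV11,HV12}.
In mixed characteristic, certain minuscule cases were treated in \cite{HV18}, and the general case was settled by Takaya \cite{Tak22}.
We reprove Takaya's result.

\begin{thm2}[Theorem \ref{thm:main}]
For all $\cG$, $b$ and $\mu$, every irreducible component of $X_{\leq\mu}(b)$ has dimension $\langle\rho,\mu-\nu_b\rangle-\deff(b)/2$.
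The open subscheme $X_\mu(b)$ is dense, and hence is also equidimensional.
\end{thm2}

Here $\rho$ is the half sum of the positive roots, and $\nu_b$ and $\deff(b)$ are the Newton point and the defect of $b$.
In view of the dimension formula, the task is to bound the dimension of $X_{\leq\mu}(b)$ from below at each closed point.
Purity gives such a bound for Newton strata, and the difficulty is to transfer it.
Hartl and Viehmann do so by decomposing a Newton stratum in a universal deformation space, up to a finite map, as the product of a completion of $X_{\leq\mu}(b)$ and a central leaf.
Takaya obtains a substitute for this foliation in mixed characteristic, after developing completions of perfect schemes, a dimension theory for non-Noetherian adic rings and a notion of continuity for points of loop groups.
The extensions to other levels in \cite{MV20} and \cite{SV25} also rest on foliations.

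We instead fix the point and let $b$ vary.
Let $C$ be the closure of $\cG(O_L)\pi^\mu\cG(O_L)$ in the loop group.
After a translation, we may assume that the given point is the base point $e$ of the affine Grassmannian, so that $b\in C$.
Now $e$ lies on $X_{\leq\mu}(h)$ for every $h\in C$.
By Chevalley's theorem, inside any bounded part of the affine Grassmannian, the dimension of $X_{\leq\mu}(h)$ at $e$ is at most $d=\dim_eX_{\leq\mu}(b)$ for all $h$ near $b$.
Take an irreducible piece $S$ of the Newton stratum through $b$, and an Iwahori double coset $IxI$ of length $\langle2\rho,\nu_b\rangle$ meeting the class of $b$.
We count in two ways the pairs $(g,h)$ such that
\[
h\in S \text{ is near } b,\qquad gh\sigma(g)^{-1}\in IxI .
\]
This shows that $S$ has normalized dimension at most $d+\langle2\rho,\nu_b\rangle$, which is the required transfer.

The closest earlier argument is He's comparison of the total dimensions of Newton strata and affine Deligne-Lusztig varieties by means of admissible subsets \cite[\S2.5 and Theorem 2.23]{He16}.
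He, Nie and Yu \cite[Proposition 3.1]{HNY24} combined it with purity to bound total dimensions from below.
These results see only the largest components.
Our contribution is to localize the count at an arbitrary point by semicontinuity.
The use of purity is not new: it goes back to de Jong and Oort \cite{dJO00}, and we follow \cite[Proposition 7.8]{HV11} and \cite{Vie13}.
Besides standard facts on loop groups and $\sigma$-conjugacy classes, we quote the dimension formula, Vasiu's purity theorem, the length formula for chains of Newton points and the existence of straight representatives.
All four also underlie \cite{Tak22}, and no result of that paper is used.

Section \ref{sec:dim} sets up dimensions of subsets of the loop group.
Section \ref{sec:newton} derives the bound for Newton strata from purity.
Section \ref{sec:proof} contains the local count and the proof of the theorem.

\section*{Notation}

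Let $k$ be the residue field of $O$, of cardinality $p^f$.
We fix a Borel pair $T\subset B$ of $\cG$ over $O$, with absolute Weyl group $W$.
For a perfect $k$-algebra $R$, we put $W_O(R)=W(R)\otimes_{W(k)}O$.

A \emph{variety} is the perfection of a separated $\kb$-scheme of finite type, not necessarily irreducible.
Morphisms of varieties are perfections of morphisms of finite type, and perfection affects neither the topology nor affineness (\cite[Appendix A]{Zhu17}, \cite[\S3]{BS17}).
So the usual theorems on constructible sets and dimensions hold for varieties.
We write $\dim_yY$ for the largest dimension of an irreducible component of $Y$ through $y$.

\section{Dimension theory for loop groups}\label{sec:dim}

This section recalls how to measure subsets of the loop group, as in \cite[\S2.5]{He16}, and checks that $\sigma$-conjugation preserves the resulting dimension.

\subsection{Admissible subsets}

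We use the following facts from \cite[\S1]{Zhu17} and \cite{BS17}.
The loop group $LG\colon R\mapsto G(W_O(R)[1/p])$ on perfect $\kb$-algebras is an increasing union of closed affine subschemes, and $\sigma$ is an automorphism of it.
Let $K\subset LG$ be the subgroup $R\mapsto\cG(W_O(R))$, and let $K_n\subset K$ be the kernel of reduction modulo $\pi^n$.
Each $K_n/K_{n+1}$ is a connected affine group variety of dimension $\dim G$.
The affine Grassmannian $\Gr=LG/K$ has a base point $e$.
It is the union of the Schubert varieties $\Gr_{\leq\mu}$, which are irreducible varieties of dimension $\langle2\rho,\mu\rangle$.

By a \emph{bounded piece} we mean the preimage $\Omega\subset LG$ of a finite union of Schubert varieties.
It is closed and quasi-compact, hence an affine scheme, and it is stable under $K$ on both sides.
It is the limit of the varieties $\Omega/K_n$, whose transition maps are torsors under $K_n/K_{n+1}$.
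In particular, irreducible closed subsets of $\Omega/K_n$ have irreducible preimages in $\Omega$.
Every morphism from a quasi-compact perfect scheme to $LG$ factors through a bounded piece.

\begin{defi}
A subset $A\subset LG$ is \emph{admissible} if it is a constructible subset of some bounded piece $\Omega$.
Equivalently \cite[8.3.11]{EGA}, for all large $n$ it is the preimage of a constructible subset $A/K_n\subset\Omega/K_n$.
Its \emph{relative dimension} is
\[
\rdim A=\dim(A/K_n)-n\dim G,
\]
which does not depend on $n$.
\end{defi}

For instance, the preimage of a subvariety $Y\subset\Gr$ has relative dimension $\dim Y$.
An admissible subset is determined by its $\kb$-points.
Automorphisms of the ind-scheme $LG$ preserve admissibility, because constructibility is stable under pullback.
We apply the same notions to $LG\times LG=L(G\times G)$.

\begin{lem}\label{lem:fiber}
Let $P\subset LG\times LG$ be non-empty and admissible, and let $\pr$ be one of the two projections.
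Then $\pr(P)$ is a finite disjoint union of admissible subsets $A_j$ such that the fibers of $P$ over the $\kb$-points of $A_j$ have relative dimension $j$, and
\[
\rdim P=\max_j\,(j+\rdim A_j).
\]
\end{lem}
\begin{proof}
Divide by $K_n\times K_n$ for large $n$.
The assertion becomes the theorem on fiber dimensions for a constructible subset of a product of two varieties.
\end{proof}

\subsection{Invariance under translation}

Let $\theta$ be the automorphism of $LG\times LG$ given by
\[
\theta(g,h)=(g,\,gh\sigma(g)^{-1}).
\]

\begin{lem}\label{lem:inv}
Left and right translations by elements of $G(L)$ preserve the relative dimension of admissible subsets of $LG$.
The map $\theta$ preserves that of admissible subsets of $LG\times LG$.
\end{lem}
\begin{proof}
Left translations act on each $LG/K_n$, so they preserve $\rdim$.
Let $g\in G(L)$, and let $A$ be a non-empty admissible subset with $AK_n=A$.
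Choose $m$ with $K_m\subset g^{-1}K_ng$.
Right multiplication by $g^{-1}$ gives a surjection $Ag/K_m\to A/K_n$ whose fibers are left translates of $K_ng/K_m$.
Hence $\Delta(g)=\rdim(Ag)-\rdim A$ is independent of $A$, and $\Delta\colon G(L)\to\mathbb{Z}$ is a homomorphism.
It vanishes on $\cG(O_L)$ and on the center.
The function $\lambda\mapsto\Delta(\pi^\lambda)$ on $X_*(T)$ is additive and $W$-invariant, so it is zero because $\sum_{w\in W}w\lambda$ is central.
The Cartan decomposition now gives $\Delta=0$.

Consequently, for an admissible $P\subset LG\times LG$, the fibers of $P$ and $\theta(P)$ over any $\kb$-point of the first factor have the same relative dimension.
Lemma \ref{lem:fiber} gives $\rdim\theta(P)=\rdim P$.
\end{proof}

\section{Newton strata}\label{sec:newton}

Fix a dominant cocharacter $\mu$, and let $C\subset LG$ be the preimage of $\Gr_{\leq\mu}$.
It is closed, irreducible and admissible, with $\rdim C=\langle2\rho,\mu\rangle$.
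In this section we find, through each $b\in C(\kb)$, a large irreducible subset whose generic point is $\sigma$-conjugate to $b$.

\subsection{\texorpdfstring{$\sigma$}{Sigma}-conjugacy classes}

Let $B(G)$ be the set of $\sigma$-conjugacy classes in $G(L)$.
A class $[b]$ is determined by its dominant Newton point $\nu_b$ and its Kottwitz invariant \cite[4.13]{Kot97}.
One writes $[b]\leq[b']$ if the Kottwitz invariants agree and $\nu_b$ lies in the convex hull of $W\nu_{b'}$.
The defect is $\deff(b)=\rk_FG-\rk_FJ_b$, where $J_b$ is the $\sigma$-centralizer of $b$.

The set $B(G)$ does not change when $\kb$ is replaced with an algebraically closed extension \cite[Lemma 1.3]{RR96}.
So every point $s$ of the scheme $C$ has a class $[s]\in B(G)$ and a Newton point $\nu_s$.
For a closed irreducible subset $S\subset C$, we denote by $\beta_S$ the class of its generic point.

Let $I\subset K$ be the preimage of $B$ under reduction modulo $\pi$.
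It is a $\sigma$-stable Iwahori subgroup.
For $x$ in the extended affine Weyl group, the Schubert cell $IxI/I$ has dimension $\ell(x)$, the length of $x$.
Thus $IxI$ is admissible and
\begin{equation}\label{eq:cell}
\rdim IxI=\rdim I+\ell(x).
\end{equation}

We quote the following known results.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{(Specialization and Mazur's inequality; \cite[Theorems 3.6 and 4.2]{RR96}.)}
If $S\subset C$ is closed and irreducible and $s\in S$, then $[s]\leq\beta_S\leq[\pi^\mu]$.
\item \textup{(Length of chains; \cite[Theorem 7.4]{Cha00}, \cite{Kot06}, \cite[\S3]{Ham15b}, see also \cite[(1.2)]{HNY24}.)}
If $[b]\leq\beta_r<\dots<\beta_0\leq[\pi^\mu]$ in $B(G)$, then
\[
r\leq\langle\rho,\mu-\nu_b\rangle+\deff(b)/2.
\]
\item \textup{(Straight representatives; \cite[Theorem 3.7]{He14}, see also \cite[\S2]{He16}.)}
Every class $[b]$ contains a lift of an element $x$ of the extended affine Weyl group with $\ell(x)=\langle2\rho,\nu_b\rangle$.
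\end{enumerate}
\end{thm}

\subsection{Purity}

An $F$-crystal over a perfect ring $R$ is a finite projective $W(R)$-module with a $\Frob$-linear endomorphism that becomes bijective after inverting $p$.
In the next statement, openness is due to Grothendieck and Katz, and affineness to Vasiu.
Neither result has a Noetherian hypothesis.

\begin{thm}[{\cite[Theorem 2.3.1]{Kat79}, \cite[Main Theorem B]{Vas06}}]\label{thm:purity}
For an $F$-crystal over a perfect domain $R$, the locus in $\Spec R$ where the Newton polygon equals the generic one is open and affine.
\end{thm}

\begin{lem}\label{lem:step}
Let $S\subset C$ be closed, irreducible and admissible, and let $b\in S(\kb)$ satisfy $[b]\neq\beta_S$.
Then $b$ lies in a closed irreducible admissible subset $S'\subset S$ with $\rdim S'=\rdim S-1$ and $\beta_{S'}<\beta_S$.
\end{lem}
\begin{proof}
Write $S=\Spec R$ with $R$ a perfect domain.
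Let $\eta$ be its generic point and $h\in LG(R)$ the tautological point.
We first show that $U=\{s\in S\mid[s]=\beta_S\}$ is open and affine.

Take a faithful representation $V$ of $G$ over $F$.
The module $M=V\otimes_FW_O(R)[1/p]$ is free over $W(R)[1/p]$ and carries the $\Frob^f$-linear bijection $h\sigma$.
This induces a $\Frob$-linear bijection of $\bigoplus_{i=0}^{f-1}(\Frob^i)^*M$.
Its slopes at $s$ are the numbers $\langle\chi,\nu_s\rangle/[F:\mathbb{Q}_p]$, each repeated $[F:\mathbb{Q}_p]$ times, where $\chi$ runs over the weights of $V$ with multiplicity.
Multiplying the bijection by a power of $p$, we obtain an $F$-crystal over $R$.
Suppose that its Newton polygons at $s$ and $\eta$ agree.
Then $\nu_s$ and $\nu_\eta$ have the same length for the $W$-invariant positive definite form $\sum_\chi\langle\chi,-\rangle^2$.
By Theorem \ref{thm:known}(1), we have $[s]\leq[\eta]$, so $\nu_s$ lies in the convex hull of $W\nu_\eta$.
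Strict convexity forces $\nu_s=\nu_\eta$, and so $[s]=[\eta]$.
Thus $U$ is the locus in Theorem \ref{thm:purity}, and it is open and affine.

Since $S=\varprojlim S/K_n$, for large $n$ the set $U$ is the preimage of an affine open subset $U_n\subset S/K_n$ \cite[Tags 01Z4 and 01Z6]{Sta}.
The complement of a non-empty affine open subset of an irreducible variety has pure codimension one \cite[21.12.7]{EGA}.
Choose an irreducible component of $(S/K_n)\setminus U_n$ through the image of $b$, and let $S'$ be its preimage.
The generic point of $S'$ lies outside $U$, so $\beta_{S'}<\beta_S$.
\end{proof}

\begin{prop}\label{prop:lower}
Every $b\in C(\kb)$ lies in a closed irreducible admissible subset $S\subset C$ such that $\beta_S=[b]$ and
\[
\rdim S\geq\langle\rho,\mu+\nu_b\rangle-\deff(b)/2.
\]
\end{prop}
\begin{proof}
Start with $S_0=C$ and apply Lemma \ref{lem:step} as long as the generic class differs from $[b]$.
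After $r$ steps we have a subset $S_r$ containing $b$ with $\rdim S_r=\langle2\rho,\mu\rangle-r$, and
\[
[b]\leq\beta_{S_r}<\dots<\beta_{S_0}\leq[\pi^\mu].
\]
By Theorem \ref{thm:known}(2), the process stops at some $r\leq\langle\rho,\mu-\nu_b\rangle+\deff(b)/2$.
Take $S=S_r$.
\end{proof}

\section{Proof of equidimensionality}\label{sec:proof}

We now turn Proposition \ref{prop:lower} into a lower bound for the local dimension of $X_{\leq\mu}(b)$.

\subsection{Affine Deligne-Lusztig varieties}

In the notation of Section \ref{sec:newton},
\[
X_{\leq\mu}(b)=\{gK\in\Gr\mid g^{-1}b\sigma(g)\in C\}.
\]
This is closed in $\Gr$ and locally perfectly of finite type over $\kb$ \cite[Lemma 1.1]{HV18}.
For $g\in G(L)$, left translation by $g^{-1}$ gives an isomorphism
\begin{equation}\label{eq:translate}
X_{\leq\mu}(b)\cong X_{\leq\mu}(g^{-1}b\sigma(g)).
\end{equation}
If $gK$ lies in the left side, its image is $e$.
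The dimension formula \cite[Theorem 3.1]{Zhu17} states that, whenever $X_{\leq\mu}(b)$ is non-empty,
\begin{equation}\label{eq:dim}
\dim X_{\leq\mu}(b)=\langle\rho,\mu-\nu_b\rangle-\deff(b)/2.
\end{equation}

\subsection{A local dimension count}

Recall Chevalley's theorem \cite[13.1.3]{EGA}: for a morphism of varieties $\phi$ and an integer $d$, the points $y$ of the source with $\dim_y\phi^{-1}(\phi(y))\leq d$ form an open subset.
The following proposition takes the place of the local foliation.

\begin{prop}\label{prop:upper}
Let $S\subset C$ be closed, irreducible and admissible.
Let $x$ be an element of the extended affine Weyl group with a lift in $\beta_S$.
Then for every $b\in S(\kb)$,
\[
\rdim S\leq\dim_eX_{\leq\mu}(b)+\ell(x).
\]
\end{prop}
\begin{proof}
Put $d=\dim_eX_{\leq\mu}(b)$.
Let $h_0\in S(E)$ be a geometric generic point, with $E$ algebraically closed.
By the assumption on $x$, there is $g_0\in LG(E)$ with $g_0h_0\sigma(g_0)^{-1}\in IxI$.
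Choose a bounded piece $\Omega$ containing $g_0$.
Then choose a finite union of Schubert varieties $Z\subset\Gr$ that contains $g^{-1}g'K$ for all $g,g'\in\Omega$.
In particular, $e\in Z$.

\smallskip
\noindent\emph{Step 1: shrinking $S$.}
Take $n$ so large that $SK_n=S$ and $K_n$ acts trivially on $\sigma(Z)$.
Then $(h,z)\mapsto(z,h\sigma(z))$ defines a morphism $S/K_n\times Z\to\Gr\times\Gr$.
Let $\cX$ be the preimage of the closed locus of pairs $(g_1K,g_2K)$ with $g_1^{-1}g_2\in C$.
The projection $\cX\to S/K_n$ is a morphism of varieties, and its fiber over $hK_n$ is $X_{\leq\mu}(h)\cap Z$.
It has the section $hK_n\mapsto(hK_n,e)$ because $S\subset C$.
Apply Chevalley's theorem, and pull the resulting open set back along this section and then to $S$.
We obtain an admissible open neighborhood $S^\circ$ of $b$ in $S$ such that
\begin{equation}\label{eq:near}
\dim_e\bigl(X_{\leq\mu}(h)\cap Z\bigr)\leq d\qquad\text{for all }h\in S^\circ(\kb).
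\end{equation}
Being open and non-empty, $S^\circ$ contains $h_0$.
We will estimate the relative dimension of
\[
P=\{(g,h)\in\Omega\times S^\circ\mid gh\sigma(g)^{-1}\in IxI\}.
\]
This set is admissible, since it is the intersection of $\Omega\times S^\circ$ and $\theta^{-1}(\Omega\times IxI)$.

\smallskip
\noindent\emph{Step 2: counting over $S$.}
As $(g_0,h_0)$ lies in $P$, the admissible set $\pr_2(P)\subset S$ contains the generic point of $S$.
So $\rdim\pr_2(P)=\rdim S$.
The fibers of $\pr_2\colon P\to S$ are stable under left multiplication by $I$, because $\sigma(I)=I$.
Hence each non-empty fiber over a $\kb$-point contains a coset $Ig$ with $g\in G(L)$, and $\rdim Ig=\rdim I$ by Lemma \ref{lem:inv}.
Lemma \ref{lem:fiber} gives
\begin{equation}\label{eq:first}
\rdim P\geq\rdim S+\rdim I.
\end{equation}

\smallskip
\noindent\emph{Step 3: counting over $IxI$.}
The fiber of $\pr_2\colon\theta(P)\to IxI$ over a $\kb$-point $c$ is
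\[
A=\{g\in\Omega\mid g^{-1}c\sigma(g)\in S^\circ\}.
\]
Consider the variety $Y=X_{\leq\mu}(c)\cap(\Omega/K)$.
Let $g\in A(\kb)$, and put $h=g^{-1}c\sigma(g)\in S^\circ(\kb)$.
Then $gK\in Y$.
By \eqref{eq:translate} and the choice of $Z$, translation by $g^{-1}$ embeds $Y$ in $X_{\leq\mu}(h)\cap Z$ and sends $gK$ to $e$.
So $\dim_{gK}Y\leq d$ by \eqref{eq:near}.
Therefore $A$ maps into the union of the irreducible components of $Y$ of dimension at most $d$, and $\rdim A\leq d$.
Lemma \ref{lem:fiber} and \eqref{eq:cell} give
\begin{equation}\label{eq:second}
\rdim\theta(P)\leq d+\rdim IxI=d+\ell(x)+\rdim I.
\end{equation}

\smallskip
By Lemma \ref{lem:inv}, the left sides of \eqref{eq:first} and \eqref{eq:second} are equal.
Hence $\rdim S\leq d+\ell(x)$.
\end{proof}

\subsection{The main theorem}

It remains to combine the two bounds on $\rdim S$.

\begin{thm}\label{thm:main}
Let $b\in G(L)$ and let $\mu$ be a dominant cocharacter.
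Every irreducible component of $X_{\leq\mu}(b)$ has dimension $\langle\rho,\mu-\nu_b\rangle-\deff(b)/2$.
The subscheme $X_\mu(b)$ is open and dense in $X_{\leq\mu}(b)$, and hence is also equidimensional.
\end{thm}
\begin{proof}
Let $gK$ be a closed point of $X_{\leq\mu}(b)$, and put $b'=g^{-1}b\sigma(g)\in C(\kb)$.
Take a subset $S$ through $b'$ as in Proposition \ref{prop:lower}, so that $\beta_S=[b]$.
Take $x$ for the class $[b]$ as in Theorem \ref{thm:known}(3).
By \eqref{eq:translate} and Proposition \ref{prop:upper},
\[
\dim_{gK}X_{\leq\mu}(b)=\dim_eX_{\leq\mu}(b')\geq\rdim S-\langle2\rho,\nu_b\rangle\geq\langle\rho,\mu-\nu_b\rangle-\deff(b)/2.
\]
Equality holds by \eqref{eq:dim}.
Each irreducible component has a closed point lying on no other component, so the first assertion follows.

The complement of $X_\mu(b)$ is the union of the finitely many closed subsets $X_{\leq\mu'}(b)$ with $\mu'<\mu$ dominant.
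Since $\langle\rho,\mu'\rangle<\langle\rho,\mu\rangle$, formula \eqref{eq:dim} for $\mu'$ shows that this union contains no irreducible component of $X_{\leq\mu}(b)$.
\end{proof}

\begin{rmk}
The foliations in \cite{HV12} and \cite{Tak22} require $\sigma$-conjugating the family over a Newton stratum into $IxI$ on a finite cover of a formal neighborhood of $b$, and then bringing it to a normal form.
Proposition \ref{prop:upper} uses a conjugating element only at the generic point of $S$.
The point $b$ enters only through \eqref{eq:near}, and it need not lie in $\pr_2(P)$.
For this reason we do not need to know that $IxI$ is a single orbit under $\sigma$-conjugation by $I$, or that it is closed in $[b]$.
\end{rmk}

\end{document}
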